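# Proper immersions of planar domains into ℂ×ℂ\* by reflection and the modular function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lárusson and Ritter proved that every continuous map from a finitely connected planar domain to $\mathbb C\times\mathbb C^*$ is homotopic to a proper holomorphic immersion with at most countably many double points, and with finitely many except possibly for null-homotopic maps of punctured planes. We give a short, self-contained proof. It replaces Andersén–Lempert theory, polynomial convexity and Fatou–Bieberbach domains by the modular function, reflection in the boundary circles, and one application of the contraction principle.

## 1. Introduction

A *double point* of a map $\psi$ is a pair $(x,y)$ with $x\ne y$ and $\psi(x)=\psi(y)$.

**Theorem.** *Let $X\subset\mathbb C$ be a finitely connected domain. Every homotopy class of continuous maps $X\to\mathbb C\times\mathbb C^*$ contains a proper holomorphic immersion with at most countably many double points. Unless $\mathbb C\setminus X$ is finite and the class is null, the immersion can be chosen with only finitely many double points.*

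### Previous work

This is the main theorem of Lárusson and Ritter [LR, Theorems 1 and 5]. For domains without punctures they use Ritter's earlier result [R], which gives embeddings.

When $\mathbb C\setminus X$ is infinite, their proof follows the method of Wold [W] and Forstnerič–Wold [FW]. One point of each boundary curve is sent to infinity. The rest of the boundary is then pushed out by an infinite sequence of automorphisms, which converges on a Fatou–Bieberbach domain. This requires:

- Varolin's density property of $\mathbb C\times\mathbb C^*$ and the Andersén–Lempert theorem;
- Stolzenberg's theorem on polynomial hulls of curves;
- Mergelyan–Bishop approximation and a "nice projection property" of the boundary;
- holomorphically convex exhaustions of the immersed curve.

Alarcón and Forstnerič [AF] streamlined Wold's method, but their version still uses Andersén–Lempert theory and polynomial hulls. The older approaches for the target $\mathbb C^2$ [GS, ČG] also use Fatou–Bieberbach domains. The general immersion theorems of Andrist–Wold [AW] and Forstnerič [F] rest on the density property. They give the first assertion of the Theorem, but not finiteness.

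### What is new

The proof is new. It uses no automorphisms of the target, no approximation theorem, no holomorphic convexity and no exhaustion. It has two main parts.

1. The modular function gives a map $\Phi$ from a domain in $\mathbb C^2$ to $\mathbb C\times\mathbb C^*$. If an immersion has the form $\Phi\circ\eta$ near the boundary, with $\eta$ real on the boundary and nondegenerate there, then it is proper at the boundary and its isolated double points cannot accumulate there. The reason is that $\mathrm{SL}_2(\mathbb Z)$ is discrete (§3).
2. Such an $\eta$ is obtained by adding a holomorphic map to its own reflection (§4).

Punctured planes are handled by a single formula (§2). We do not reprove the supplementary results of [LR, R] on cases where the immersion can be made injective.

The use of the modular function to construct proper curves is due to Alexander [Al], who embedded the disc and the punctured disc in $\mathbb C^2$. Our $\Phi$ is a homogeneous variant of his map. A Schwarz lemma argument like the one giving (2) appears in [N, Lemma 4.1]. Using high powers to act only near the boundary is a familiar device (see [GS]), and Step 3 of §4 follows the usual proof of Cartan's gluing lemma.

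### Classical facts used

Apart from basic complex analysis and covering spaces, we use three facts.

- **Koebe's theorem** [G, Ch. V, §6]. A finitely connected domain is either $\mathbb C\setminus A$ or biholomorphic to $D\setminus A$. Here $A$ is finite, possibly empty, and $D$ is the open unit disc minus $m\ge0$ disjoint closed discs $\{|z-c_j|\le r_j\}$ contained in it.
- **The modular function** [Ah, Ch. 7]. There is a holomorphic covering $\lambda:\mathbb H\to\mathbb C\setminus\{0,1\}$ by the upper half-plane whose fibres are the orbits of a subgroup $\Gamma\subset \mathrm{SL}_2(\mathbb Z)$ containing $-I$.
- **(∗)** The isolated points of a closed analytic subset of a complex manifold have no accumulation point in that manifold. This holds because irreducible components form a locally finite family.

## 2. Isolated double points and punctured planes

We may assume $X=\mathbb C\setminus A$ or $X=D\setminus A$. A homotopy class is determined by the winding numbers of the second component about the punctures and holes. It is therefore represented by $(0,R)$, where
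$$R(z)=\prod_{a\in A}(z-a)^{k_a}\prod_{j=1}^m(z-c_j)^{l_j},\qquad k_a,l_j\in\mathbb Z .$$
The second product is absent when $X=\mathbb C\setminus A$.

Call a double point *isolated* if it is an isolated point of the set $\{(x,y):\psi(x)=\psi(y)\}$.

**Lemma 1.** *Let $\psi=(f,g):X\to\mathbb C\times\mathbb C^*$ be a proper holomorphic immersion. If exactly one zero of $f$ is simple, then all double points of $\psi$ are isolated.*

*Proof.* Two germs of smooth complex curves at a point either coincide or meet only at that point. So a double point $(x,y)$ is non-isolated exactly when $\psi\circ h=\psi$ for some biholomorphic germ $h$ with $h(x)=y$. In that case call $y$ a *twin* of $x$.

The set $T$ of points that have a twin is clearly open. It is also closed. Indeed, let $x_\nu\to x\in X$ and let $y_\nu$ be a twin of $x_\nu$. By properness, a subsequence of $y_\nu$ converges to some $y\in X$. Since $\psi$ is locally injective, $y\ne x$. As a limit of non-isolated double points, $(x,y)$ is non-isolated.

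A twin of the simple zero of $f$ would be a second simple zero. Hence $T\neq X$, and so $T=\varnothing$. ∎

**Proof of the Theorem for $X=\mathbb C\setminus A$.** Let $g=R$ if the class is non-null, and $g=e^z$ if it is null. In either case $g$ has finitely many critical points. Choose distinct non-critical points $x_0,x_1\in X$ and put
$$f(z)=\frac{(z-x_0)(z-x_1)^N}{\prod_{a\in A}(z-a)},\qquad N\ge |A|+2 .$$
Then $f$ has poles at all points of $A\cup\{\infty\}$, so $\psi=(f,g)$ is proper. The function $f'/f$ is $N/(z-x_1)$ plus a function independent of $N$. For large $N$ it is therefore nonzero at every critical point of $g$, and $\psi$ is an immersion.

By Lemma 1 the double points are isolated, hence at most countable. If the class is non-null, then $\psi$ is rational. The double points are then isolated points of an analytic subset of the compact manifold $\mathbb P^1\times\mathbb P^1$, so by (∗) there are finitely many. ∎

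From now on $X=D\setminus A$, and $d(z)=\operatorname{dist}(z,\partial D)$.

## 3. A criterion for properness and finiteness

For $\omega=(\omega_1,\omega_2)\in\mathbb C^2$ put $\delta(\omega)=\operatorname{Im}(\omega_1\bar\omega_2)$. This function is invariant under the linear action of $\mathrm{SL}_2(\mathbb R)$. Let
$$\Omega=\{\delta>0\},\qquad M=\mathbb C^*\times(\mathbb C\setminus\{0,1\})\subset\mathbb C\times\mathbb C^*,$$
and define $\Phi:\Omega\to M$ by
$$\Phi(\omega)=\left(\frac{\lambda'(\tau)}{\omega_2^2\,(1-\lambda(\tau))^2},\ \lambda(\tau)\right),\qquad \tau=\frac{\omega_1}{\omega_2}\in\mathbb H. \tag{1}$$

Differentiating $\lambda(\gamma\tau)=\lambda(\tau)$ shows that $\Phi$ is $\Gamma$-invariant. The second component of $\Phi$ determines $\tau$ modulo $\Gamma$. Given $\tau$, the first determines $\omega_2$ up to sign. Thus *$\Phi$ is a holomorphic covering whose fibres are the $\Gamma$-orbits.*

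Define a continuous function on $\mathbb C\times\mathbb C^*$ by
$$\chi(u,w)=2|u|\left(|1-w|+\frac{|1-w|^2}{|w|}\right).$$
We claim that
$$\chi\circ\Phi\ge 1/\delta\quad\text{on }\Omega. \tag{2}$$
Let $(u,w)=\Phi(\omega)$. The branch of $\lambda^{-1}$ taking $w$ to $\tau$ is defined on the disc about $w$ of radius $r=\min(|w|,|1-w|)$. The Schwarz lemma gives $|\lambda'(\tau)|\operatorname{Im}\tau\ge r/2$. Since $\delta(\omega)=|\omega_2|^2\operatorname{Im}\tau$, we obtain $1/\delta(\omega)\le 2|u||1-w|^2/r\le\chi(u,w)$, as claimed.

**Proposition 2.** *Let $\psi=(f,g):X\to\mathbb C\times\mathbb C^*$ be a holomorphic immersion with the following properties.*

- *(a) $f$ and $g$ are meromorphic on $D$. As $z$ tends to a point of $A$, $\psi(z)$ leaves every compact set while $\chi(\psi(z))$ stays bounded.*
- *(b) Exactly one zero of $f$ in $X$ is simple.*
- *(c) Each point of $\partial D$ has a neighbourhood $Q$ in $\mathbb C$ with a holomorphic map $\eta:Q\to\mathbb C^2$ and a constant $c>0$ such that $\eta(Q\cap\partial D)\subset\mathbb R^2$ and*
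$$\delta(\eta)\ge c\,d,\qquad \psi=\Phi\circ\eta\qquad\text{on }Q\cap D .$$

*Then $\psi$ is proper and has finitely many double points.*

*Proof.* Since $\delta$ vanishes on $\mathbb R^2$, (2) and (c) show that $\chi\circ\psi\to\infty$ at $\partial D$. Together with (a), this proves properness. By Lemma 1 all double points are isolated.

Suppose there is a sequence of distinct double points $(x_\nu,y_\nu)$. We may assume that it converges to some $(x,y)\in\overline D\times\overline D$. The function $\chi\circ\psi$ takes equal values at $x_\nu$ and $y_\nu$, tends to $\infty$ at $\partial D$, and is bounded near each point of $D$. So $x$ and $y$ are both in $D$ or both in $\partial D$. The first case contradicts (∗), since $\psi$ extends to a holomorphic map $D\to\mathbb P^1\times\mathbb P^1$.

In the second case, take maps $\eta$ near $x$ and $\tilde\eta$ near $y$ as in (c). For large $\nu$,
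$$\tilde\eta(y_\nu)=\gamma_\nu\,\eta(x_\nu)\quad\text{for some }\gamma_\nu\in\Gamma .$$
For $\omega\in\Omega$, let $\Lambda(\omega)$ be the real $2\times2$ matrix with columns $\operatorname{Im}\omega/\delta(\omega)$ and $\operatorname{Re}\omega$. Then
$$\det\Lambda(\omega)=1,\qquad \Lambda(\gamma\omega)=\gamma\Lambda(\omega)\quad(\gamma\in\Gamma).$$
Since $\eta$ is real on $\partial D$, we have $\operatorname{Im}\eta=O(d)$ near $x$. As $\delta(\eta)\ge cd$, the matrices $\Lambda(\eta(x_\nu))$ are bounded. So are their inverses, and so are the matrices $\Lambda(\tilde\eta(y_\nu))$. Hence the integer matrices
$$\gamma_\nu=\Lambda(\tilde\eta(y_\nu))\,\Lambda(\eta(x_\nu))^{-1}$$
are bounded. Passing to a subsequence, we may assume they all equal one matrix $\gamma$.

The equation $\tilde\eta(y')=\gamma\eta(x')$ defines an analytic set in a full neighbourhood of $(x,y)$ in $\mathbb C^2$. Its points in $X\times X$ satisfy $\psi(x')=\psi(y')$, so the $(x_\nu,y_\nu)$ are isolated points of it. They accumulate at $(x,y)$, contradicting (∗). ∎

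## 4. Construction of the immersion

It remains to find an immersion satisfying (a)–(c) in the class of $(0,R)$.

Put $\zeta_0(z)=z$ and $\zeta_j(z)=r_j/(z-c_j)$ for $1\le j\le m$. Then $D=\{|\zeta_j|<1\text{ for all }j\}$, and its boundary circles are $C_j=\{|\zeta_j|=1\}$.

### Step 1. Three auxiliary functions

Fix $x_0\in X$ and put
$$f_0(z)=(z-x_0)\prod_{k_a\ne0}(z-a)^{|k_a|}\prod_{k_a=0}(z-a)^{-1}.$$

Let $p(z)=(z-x_0)\prod_{a\in A}(z-a)$. Choose a polynomial $q$ with $Re^{q}=1$ at every puncture $a$ with $k_a=0$, and put
$$g_0=R\,e^{q+\kappa p},\qquad\kappa\in\mathbb C .$$
Then $g_0(a)=1$ whenever $k_a=0$. We choose $\kappa$ so that two further conditions hold.

- $g_0\neq1$ on $\partial D$. Since $p\ne0$ there, this excludes only countably many smooth arcs of values of $\kappa$.
- The rational function $g_0'/g_0$ has no zero in $A\cup\{x_0\}$ (poles are allowed). Since $p'\ne0$ there, this excludes only finitely many values of $\kappa$.

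Let $Z$ be the finite set of zeros of $g_0'/g_0$ in $\overline D$. Write $\psi_0=(f_0,g_0)$, and note that $\psi_0(\partial D)\subset M$.

Finally, take $b=\zeta_0^n+\dots+\zeta_m^n$ with $n$ large. Near $C_j$, all terms other than $\zeta_j^n$ tend to $0$ with their derivatives as $n\to\infty$. So on $\partial D$ the function $b$ has no zeros and $\log|b|$ has positive outward normal derivative. Adding a small generic affine function to $b$ preserves this and ensures that
$$b\ne0\ \text{ on } Z\cup A\cup\{x_0\},\qquad b'\ne0\ \text{ on }Z .$$

### Step 2. Reflection

For small $\varepsilon>0$ put
$$U=\bigcup_j\{e^{-2\varepsilon}<|\zeta_j|<e^{2\varepsilon}\},\qquad D_s=\{|\zeta_j|<e^{-s}\text{ for all }j\},\qquad W=D_\varepsilon\cap U .$$
Thus $D$ is the union of $D_\varepsilon$ and the collar $U\cap D$, and these overlap in $W$.

Fix $\varepsilon$ so small that the following hold.

- The annuli forming $U$ have disjoint closures, which miss $A\cup\{x_0\}$.
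- $\psi_0$ and $b$ are holomorphic near $\overline U$, and $\psi_0(\overline U)\subset M$.
- On the $j$-th closed annulus, $b\ne0$ and $\log|b|$ has positive radial derivative in the direction of increasing $|\zeta_j|$. In particular $b'\ne0$ on $\overline U$.

On the $j$-th annulus let $z\mapsto z^*$ be reflection in $C_j$. For a holomorphic function or vector-valued map $h$, put $h^*(z)=\overline{h(z^*)}$. This is holomorphic and equals $\bar h$ on $\partial D$.

Let $N$ be a large integer and put $t=(b/b^*)^N$. The condition on $\log|b|$ gives a constant $c_0>0$, independent of $N$, with
$$|t|\le e^{-c_0Nd}\quad\text{on }U\cap D. \tag{3}$$

For $v\in\mathbb C^2$ write $\psi_0e^v=(f_0e^{v_1},g_0e^{v_2})$. Choose $\rho>0$ such that $\psi_0(z)e^v\in M$ for $z\in\overline U$ and $|v|\le2\rho$. Cover each annulus by two open sectors $Q$ of angle less than $2\pi$. These sectors are invariant under reflection. Since $\Phi$ is a covering, near each set $\overline Q\times\{|v|\le2\rho\}$ there is a holomorphic map $\omega(z,v)$ with
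$$\Phi(\omega(z,v))=\psi_0(z)e^v .$$
On these sets the lifts take values in a fixed compact subset of $\Omega$. Over each component of the overlap of two sectors, they differ by a constant element of $\Gamma$.

Write $H^\infty(U)$ for the Banach space of bounded holomorphic maps $U\to\mathbb C^2$, and similarly for other open sets. Let $\mathcal B$ be the closed ball of radius $\rho$ about $0$ in $H^\infty(U)$. For $V\in\mathcal B$ define, on each sector, $\omega_V(z)=\omega(z,V(z))$ and
$$\eta=b^{-N}\omega_V+(b^{-N}\omega_V)^*=b^{-N}\,(\omega_V+t\,\omega_V^*). \tag{4}$$
This map is holomorphic and is real on $\partial D$.

Below, the constants $c_i>0$ and those implied by $O(\cdot)$ do not depend on $z$, $V$ or $N$.

**Claim.** *For all large $N$ and all $V\in\mathcal B$,*
$$\delta(\omega_V+t\,\omega_V^*)\ge c_1d\quad\text{on }Q\cap D. \tag{5}$$

*Proof.* We have $\omega_V^*=\overline{\omega_V}+O(d)$. Near $\partial D$ this follows from the Cauchy estimate for $V'$, and elsewhere from boundedness. The identity $\delta(\omega+t\bar\omega)=(1-|t|^2)\,\delta(\omega)$ therefore gives
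$$\delta(\omega_V+t\,\omega_V^*)=(1-|t|^2)\,\delta(\omega_V)+O(|t|\,d).$$
The main term is at least $c_2(1-|t|)$. By (3), $1/|t|\ge1+c_0Nd$, that is,
$$|t|\,d\le \frac{1-|t|}{c_0N}.$$
So for large $N$ the error is at most half the main term. Finally, $1-|t|\ge1-e^{-c_0d}\ge c_3d$. ∎

Thus $\Phi\circ\eta$ is defined on $Q\cap D$. Because $\Gamma$ consists of real matrices, replacing $\omega$ by $\gamma\omega$ in (4) replaces $\eta$ by $\gamma\eta$. Hence the maps $\Phi\circ\eta$ agree on overlaps and define one holomorphic map $U\cap D\to M$.

### Step 3. Extension to the interior

We now choose $V$ so that this map extends to $X$. The tool is Laurent decomposition.

**Lemma 3.** *There is a bounded linear operator $L:H^\infty(W)\to H^\infty(U)$ such that, for each $F$, the map $F+LF$ extends from $W$ to a map $H\in H^\infty(D_\varepsilon)$ with $H|_A=0$ and $\|H\|=O(\|F\|)$.*

*Proof.* For $\varepsilon<s<2\varepsilon$ let
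$$I_s(z)=\frac1{2\pi i}\int_{\partial D_s}\frac{F(\xi)}{\xi-z}\,d\xi .$$
For $z\in D_\varepsilon$ put $F^+(z)=I_s(z)$, with any $s$ such that $z\in D_s$. For $z\in U$ put $F^-(z)=I_s(z)$, with any $s$ such that $z\notin\overline{D_s}$. By Cauchy's theorem and formula, these maps are well defined and holomorphic, and $F+F^-=F^+$ on $W$.

Every point is at least a fixed distance from one of the two contours with $s=4\varepsilon/3$ and $s=5\varepsilon/3$. Estimating the integral over that contour, and using $F+F^-=F^+$ at points of $W$, gives $\|F^\pm\|=O(\|F\|)$.

Let $P$ be the Lagrange interpolation polynomial of $F^+$ on $A$, with $P=0$ if $A=\varnothing$. Put $LF=F^--P$ and $H=F^+-P$. ∎

For $z\in U$, $|v|,|w|<2\rho$ and $\sigma$ in a sufficiently small fixed disc about $0$, the conditions
$$\Phi\Big(\omega(z,v)+\sigma\,\overline{\omega(z^*,\bar w)}\Big)=\psi_0(z)\,e^{\,v+E(z,v,w,\sigma)},\qquad E(z,v,w,0)=0,$$
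define a bounded holomorphic $\mathbb C^2$-valued map $E$. As before, it does not depend on the sector. By the Schwarz lemma in $\sigma$ and the Cauchy estimates, $E$ and its first derivatives in $(v,w)$ are $O(|\sigma|)$ for $|v|,|w|\le\rho$.

By (3), $t\to0$ uniformly on $W$ as $N\to\infty$. So for large $N$ we may define $F_V\in H^\infty(W)$ by
$$F_V(z)=E\big(z,V(z),V^*(z),t(z)\big).$$
Both the supremum norm and the Lipschitz constant of the map $V\mapsto LF_V$ on $\mathcal B$ are $O(\sup_W|t|)$. For large $N$ this map is therefore a contraction of $\mathcal B$ into itself. Let $V=LF_V$ be its fixed point.

By Lemma 3, $V+F_V$ extends to a map $H=(H_1,H_2)\in H^\infty(D_\varepsilon)$ that vanishes on $A$, and $\|H\|\to0$ as $N\to\infty$. By the definition of $E$,
$$\Phi(\omega_V+t\,\omega_V^*)=\psi_0e^H\quad\text{on }W .$$
The two components of $\Phi$ are homogeneous of degrees $-2$ and $0$. Hence, by (4), the two formulas
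$$\psi=(f,g)=\begin{cases}\big(b^{2N}f_0\,e^{H_1},\ g_0\,e^{H_2}\big)&\text{on }D_\varepsilon\setminus A,\\[3pt] \Phi\circ\eta&\text{on }U\cap D\end{cases} \tag{6}$$
agree on $W$. They define a holomorphic map $\psi:X\to\mathbb C\times\mathbb C^*$.

### Step 4. Verification

**Homotopy class.** The inclusion $D_\varepsilon\setminus A\subset X$ is a homotopy equivalence, and $g/R$ has a holomorphic logarithm on $D_\varepsilon\setminus A$. So $\psi$ lies in the given class.

**Condition (a).** By (6), $f$ and $g$ are meromorphic on $D$. Let $a\in A$, and recall that $b(a)\neq0$ and $H(a)=0$.

- If $k_a\ne0$, then $g$ has a zero or pole of order $|k_a|$ at $a$, and $f$ has a zero of order $|k_a|$.
- If $k_a=0$, then $g(a)=1$ and $f$ has a simple pole at $a$.

In both cases $\psi(z)$ leaves every compact subset of $\mathbb C\times\mathbb C^*$ as $z\to a$, while $\chi(\psi(z))$ stays bounded.

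**Condition (b).** On $U\cap D$ the function $f$ has no zeros, since $\psi$ takes values in $M$ there. Its zeros in $D_\varepsilon\setminus A$ are the simple zero $x_0$ and the zeros of $b^{2N}$, which are multiple.

**Condition (c).** This follows from (4), (5) and (6), since $\delta(\eta)=|b|^{-2N}\delta(\omega_V+t\,\omega_V^*)$.

**The map $\psi$ is an immersion for large $N$.** Let $K=\overline{D_{3\varepsilon/2}}$. By the Cauchy estimates, $H'\to0$ uniformly on $K$ as $N\to\infty$. Choose a bounded open neighbourhood $Z'$ of $Z$ on whose closure $b$, $b'$ and $f_0$ have no zeros or poles. On $K\setminus Z'$ the function $g_0'/g_0$ is bounded away from $0$. For large $N$ we therefore have
$$\frac{f'}f=2N\frac{b'}b+O(1)\ne0\ \text{ on }K\cap Z',\qquad \frac{g'}g=\frac{g_0'}{g_0}+H_2'\ne0\ \text{ on }K\setminus (Z'\cup A).$$

On $D\setminus K$ it suffices to show that $\eta'\ne0$, because $\Phi$ is locally biholomorphic. This set is relatively compact in $U$, so the derivatives of $\omega_V$ and $\omega_V^*$ are $O(1)$ on it. Differentiating (4) and using $|t|\le1$ gives
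$$\det\big(b^N\eta',\,\omega_V^*\big)=-N\,\frac{b'}b\,\det(\omega_V,\omega_V^*)+O(1). \tag{7}$$
The values of $\omega_V$ lie in a fixed compact subset of $\{\delta>0\}$, and those of $\omega_V^*$ lie in a fixed compact subset of $\{\delta<0\}$. Two such vectors are never proportional, so $\det(\omega_V,\omega_V^*)$ is bounded away from $0$. So is $b'/b$. Hence (7) is nonzero for large $N$, and $\eta'\neq0$.

Fix $N$ large enough for all of the above. By Proposition 2, $\psi$ is a proper holomorphic immersion with finitely many double points, and it lies in the given homotopy class. This completes the proof of the Theorem. ∎
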